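\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=red, citecolor=red, urlcolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{remark*}{Remark}
\newtheorem{claim}{Claim}[theorem]

\let\emptyset\varnothing
\newcommand{\cC}{\mathcal{C}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\lk}{lk}

\title{Reconstructing spheres from their facet-ridge graphs:\\ weak shellings and polynomial time}
\author{Claude}
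\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yang proved that shellable simplicial spheres are determined by their facet-ridge graphs. We extend this to weakly shellable spheres, a class that contains non-constructible spheres in every dimension at least four. More precisely, a weakly shellable sphere is the unique closed pseudomanifold with the largest number of vertices among all those with the same facet-ridge graph. We also show that a shellable sphere can be computed from its facet-ridge graph in polynomial time, which extends Friedman's theorem on polytopes. Kalai's conjecture for arbitrary simplicial spheres remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A simplicial polytope is determined, up to combinatorial equivalence, by its facet-ridge graph. This theorem of Blind and Mani \cite{BM} was reproved by Kalai \cite{Kalai88}, whose argument counts sinks in acyclic orientations and gives an exponential time reconstruction procedure. Joswig, Kaibel, and K\"orner \cite{JKK} found an optimization problem dual to Kalai's, and Friedman \cite{Friedman} turned this duality into a polynomial time algorithm by means of linear programming.

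Blind and Mani asked whether convexity is needed, and Kalai \cite{Kalai09} conjectured that it is not.

\begin{problem}\label{prob:main}
Must two simplicial spheres with isomorphic facet-ridge graphs be isomorphic?
\end{problem}

Ceballos and Doolittle \cite{CD} answered this affirmatively for strongly shellable spheres, which include the spherical subword complexes of finite type. They also showed that the analogous statement fails for the torus and the projective plane. Hinman \cite{Hinman} proved a reconstruction theorem for all homology manifolds of dimension at least three, but from different data, such as the incidences between ridges and faces of codimension two. To our knowledge, the strongest result on Problem \ref{prob:main} is that of Yang \cite{Yang}, who settled the case of two shellable spheres. Yang's procedure searches through all acyclic orientations and all $k$-systems of the graph, so it takes exponential time.

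We improve this result in three ways. We enlarge the class of spheres, we drop the assumption that both complexes belong to the class, and we reconstruct shellable spheres in polynomial time. The larger class consists of the \emph{weakly shellable} spheres of Definition \ref{def:weak}. In a shelling, each facet completes the cycle around every codimension two face that lies in two of its previously seen ridges. In a weak shelling, the completed cycles only have to connect these ridges. Write $f_0$ for the number of vertices.

\begin{theorem}\label{thm:main}
Let $\Delta$ be a weakly shellable closed pseudomanifold, for instance a shellable simplicial sphere. Let $\Gamma$ be any closed pseudomanifold whose facet-ridge graph is isomorphic to that of $\Delta$. Then $f_0(\Gamma) \le f_0(\Delta)$. If equality holds, then every isomorphism between the two graphs is induced by a simplicial isomorphism from $\Delta$ to $\Gamma$.
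\end{theorem}

Nothing is assumed about the topology or the shellability of $\Gamma$. In particular, Problem \ref{prob:main} has a positive answer whenever the sphere with fewer vertices is weakly shellable.

\begin{corollary}\label{cor:main}
Let $\Delta$ be a weakly shellable simplicial sphere, and let $\Gamma$ be a simplicial sphere with an isomorphic facet-ridge graph. Then $\Gamma$ is isomorphic to $\Delta$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is weakly shellable;
\item $\Delta$ is neighborly.
\end{enumerate}
\end{corollary}

Part 1 contains Yang's theorem, and it covers more spheres. Every link of a shellable sphere is shellable, whereas \emph{every} PL sphere occurs as a vertex link of a weakly shellable sphere. Consequently, in each dimension at least four there are weakly shellable spheres that are not even constructible; see Corollary \ref{cor:links}. Our second theorem is algorithmic.

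\begin{theorem}\label{thm:poly}
There is an algorithm that, given only the facet-ridge graph of a shellable simplicial sphere $\Delta$, lists the facets of a complex isomorphic to $\Delta$ in time polynomial in the size of the graph.
\end{theorem}

The algorithm is not given a shelling and does not find one, and the dimension is not assumed to be fixed. We do not resolve Problem \ref{prob:main} in general; the remark at the end of the paper describes what is left.

Our proofs do not use the results of \cite{Yang}. The inequality in Theorem \ref{thm:main} is a version of Kalai's count of sinks, and the linear program in Section \ref{sec:lp} is a variant of Friedman's relaxation of the $2$-systems of \cite{JKK}. For polytopes, these arguments are finished by choosing a shelling adapted to a prescribed face. A shellable sphere need not come with such a supply of shellings. We work instead with a single ordering, along which we extend the vertex labels of each facet to all vertices seen so far.

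The paper is organized as follows. Section \ref{sec:prelim} fixes terminology. Section \ref{sec:weak} introduces weak shellings, gives examples, and proves the inequality in Theorem \ref{thm:main}. Section \ref{sec:flat} contains Lemmas \ref{lem:extend} and \ref{lem:injective} on extending labels, which are the core of the paper. Section \ref{sec:lp} analyzes the linear program. The results stated above are proved in Section \ref{sec:main}, which begins with an outline.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite[Chapter 8]{Ziegler} and \cite{Bjorner} for background.

A \term{simplicial complex} $\Delta$ is a family of finite sets, called \term{faces}, that is closed under taking subsets. All complexes in this paper are finite. We say that $\Delta$ is \term{pure} of dimension $d-1$ if all its maximal faces have $d$ elements. These are the \term{facets}, and the faces with $d-1$ elements are the \term{ridges}. The \term{link} of a face $e$ is $\lk_\Delta e = \{\tau \in \Delta : \tau \cap e = \emptyset,\ \tau \cup e \in \Delta\}$.

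The \term{facet-ridge graph} $G$ of a pure complex has the facets as its \term{nodes}, two of them being adjacent when their intersection is a ridge. We reserve the word ``vertex'' for the vertices of the complex. A walk $S_0, \dots, S_k$ in $G$ \term{crosses} the ridges $S_{j-1} \cap S_j$ for $1 \le j \le k$. A pure complex is a \term{closed pseudomanifold} if $G$ is connected and each ridge lies in exactly two facets. Then $G$ is $d$-regular, so $G$ determines the dimension. A \term{simplicial sphere} is a complex whose geometric realization is homeomorphic to a sphere. Our results are immediate for $d \le 2$, so we assume $d \ge 3$ from now on. A simplicial sphere is a closed pseudomanifold, and the facets containing any one of its vertices induce a connected subgraph of $G$.

An ordering $T_1, \dots, T_n$ of the facets of a pure complex is a \term{shelling} if, for each $i \ge 2$, the subsets of $T_i$ that lie in an earlier facet form a pure complex of dimension $d-2$. We use two standard properties of shellings.
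\begin{enumerate}
\item[(S1)] For $i \ge 2$, the set of all $v \in T_i$ such that $T_i \setminus \{v\}$ lies in an earlier facet is nonempty, and this set is not contained in an earlier facet.
\item[(S2)] The facets containing a face $e$, taken in order, give a shelling of $\lk_\Delta e$. In particular, if $|e| = d-2$, then every initial segment of them gives a connected subgraph of the graph $\lk_\Delta e$.
\end{enumerate}

Now let $\Delta$ be a closed pseudomanifold. For a facet $T$ and $v \in T$, let $T^v$ be the other facet containing $T \setminus \{v\}$. Let $u, v \in T$ be distinct, and put $e = T \setminus \{u,v\}$. The link of $e$ is a $2$-regular graph. Its component containing the edge $uv$ is a cycle with distinct vertices $x_0, x_1, \dots, x_{m+1}$, where $x_0 = u$, $x_{m+1} = v$, and $m \ge 1$. Put
\begin{equation}\label{eqn:ring}
F_j = e \cup \{x_j, x_{j+1}\} \quad \text{for } 0 \le j \le m.
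\end{equation}
Then $F_0 = T^v$, $F_m = T^u$, and $F_{j-1} \cap F_j = e \cup \{x_j\}$ for $1 \le j \le m$. We call the cycle $T, F_0, \dots, F_m$ of $G$ the \term{ring} at $(T;u,v)$. The face $e$ is its \term{axis}, and the $x_j$ are its \term{rim vertices}.

Each rim vertex lies in exactly two facets of the ring, and these are consecutive. Two facets containing $e$ are adjacent exactly when the corresponding edges of $\lk_\Delta e$ meet. Hence a ring is an induced cycle of $G$, and a facet that contains the axis and is adjacent to a facet of the ring belongs to the ring. Every path of two edges in $G$ has the form $T^v, T, T^u$ and lies on exactly one ring.

\begin{example}
The facet-ridge graph of the boundary of the octahedron is the graph of the cube, and the rings are its six $4$-cycles. More generally, the rings of the boundary of a simplicial polytope are the boundaries of the $2$-faces of the dual polytope.
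\end{example}

\section{Weak shellings}\label{sec:weak}

Throughout this section, $\Delta$ is a closed pseudomanifold of dimension $d-1$.

\begin{notation*}
Given an ordering $T_1, \dots, T_n$ of the facets of $\Delta$, we write
\[
V_i = T_1 \cup \cdots \cup T_i \qquad \text{and} \qquad R_i = \{v \in T_i : T_i^v \text{ comes before } T_i\}.
\]
The \term{closing graph} $K_i$ is the graph on the set $R_i$ in which $u$ and $v$ are joined if $T_i$ is the last facet of the ring at $(T_i;u,v)$.
\end{notation*}

\begin{definition}\label{def:weak}
The ordering is a \term{weak shelling} if the following conditions hold for every $2 \le i \le n$.
\begin{enumerate}
\item[(W1)] The graph $K_i$ is nonempty and connected.
\item[(W2)] If $R_i = \{v\}$, then $v \notin V_{i-1}$.
\end{enumerate}
We call $\Delta$ \term{weakly shellable} if it has a weak shelling.
\end{definition}

We first check that this generalizes shellability.

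\begin{proposition}\label{prop:shelling}
Suppose that $T_1, \dots, T_k$ is a shelling of the subcomplex that these facets generate. Then {\rm (W1)} and {\rm (W2)} hold for $2 \le i \le k$, and $K_i$ is a complete graph. In particular, every shelling of $\Delta$ is a weak shelling.
\end{proposition}
\begin{proof}
Property (S1) gives $R_i \ne \emptyset$ and (W2). Let $u, v \in R_i$ be distinct, and use the notation (\ref{eqn:ring}) for the ring at $(T_i;u,v)$. By (S2), the facets before $T_i$ that contain $e$ give a connected subgraph of $\lk_\Delta e$. This subgraph contains $u$ and $v$, because $T_i^v$ and $T_i^u$ come before $T_i$, but it does not contain the edge $uv$. It therefore contains the whole path $x_0, \dots, x_{m+1}$. Thus $F_0, \dots, F_m$ all come before $T_i$.
\end{proof}

The next proposition supplies weak shellings in which the closing graphs need not be complete.

\begin{proposition}\label{prop:antistar}
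Let $\Delta$ be a simplicial sphere with a vertex $w$ such that the facets not containing $w$ generate a shellable complex $Q$. Then $\Delta$ is weakly shellable.
\end{proposition}
\begin{proof}
Begin with a shelling of $Q$. Then list the facets containing $w$ so that each of them, except the first, is adjacent to an earlier one that also contains $w$. Proposition \ref{prop:shelling} applies to the facets of $Q$. Suppose that $w \in T_i$. Then $T_i^w$ is a facet of $Q$, so $w \in R_i$. For the first such facet we have $R_i = \{w\}$ and $w \notin V_{i-1}$. For the others we have $|R_i| \ge 2$. Let $u \in R_i \setminus \{w\}$. The vertex $w$ is a rim vertex of the ring at $(T_i;u,w)$, so all facets of this ring other than $T_i$ and $T_i^u$ belong to $Q$. Hence $u$ is joined to $w$ in $K_i$, and $K_i$ is connected.
\end{proof}

\begin{corollary}\label{cor:links}
Every PL $(d-2)$-sphere is the link of a vertex in a weakly shellable simplicial $(d-1)$-sphere. For every $d \ge 5$, there is a weakly shellable simplicial $(d-1)$-sphere that is not constructible, and hence not shellable.
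\end{corollary}
\begin{proof}
Pachner \cite{Pachner90, Pachner91} proved that every PL $(d-2)$-sphere $\Lambda$ is the boundary complex of a shellable simplicial $(d-1)$-ball $Q$. The union of $Q$ with the cone over $\Lambda$ from a new vertex $w$ is a simplicial sphere in which $w$ has link $\Lambda$. It is weakly shellable by Proposition \ref{prop:antistar}.

There are non-constructible simplicial $3$-spheres \cite{HZ}, and every simplicial $3$-sphere is PL. Take for $\Lambda$ the $(d-5)$-fold suspension of such a sphere. The resulting $(d-1)$-sphere has a non-constructible link. Since all links of a constructible complex are constructible \cite{Bjorner}, it is not constructible.
\end{proof}

We now compare $\Delta$ with a second closed pseudomanifold $\Gamma$. Fix an isomorphism $T \mapsto T'$ from the facet-ridge graph of $\Delta$ to that of $\Gamma$. The $d$ neighbors of a facet correspond to its $d$ vertices, so for each facet $T$ of $\Delta$ there is a bijection $\lambda_T \colon T \to T'$ defined by
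\begin{equation}\label{eqn:lambda}
\{\lambda_T(v)\} = T' \setminus (T^v)'.
\end{equation}
For adjacent facets $S$ and $T$ we have
\begin{equation}\label{eqn:ridge}
\lambda_S(S \cap T) = S' \cap T' = \lambda_T(S \cap T).
\end{equation}
However, $\lambda_S$ and $\lambda_T$ may a priori differ by a permutation of this ridge. Put $V_i' = T_1' \cup \cdots \cup T_i'$.

\begin{proposition}\label{prop:count}
If $T_1, \dots, T_n$ is a weak shelling of $\Delta$, then $f_0(\Gamma) \le f_0(\Delta)$. If equality holds, then $\lambda_{T_i}(v) \notin V'_{i-1}$ whenever $R_i = \{v\}$.
\end{proposition}
\begin{proof}
We have $|V_1| = |V_1'| = d$. Two distinct ridges of a facet cover all of its vertices, so $V_i = V_{i-1}$ and $V_i' = V_{i-1}'$ if $|R_i| \ge 2$. If $R_i = \{v\}$, then $|V_i| = |V_{i-1}| + 1$ by (W2), while $V_i' = V_{i-1}' \cup \{\lambda_{T_i}(v)\}$. Summing over $i$ gives both statements.
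\end{proof}

\section{Flat extensions of labelings}\label{sec:flat}

Throughout this section, $\Delta$ is a closed pseudomanifold with a fixed weak shelling $T_1, \dots, T_n$.

A \term{labeling} of $\Delta$ with values in a set $\Omega$ is a family $\lambda$ of maps $\lambda_T \colon T \to \Omega$, one for each facet $T$. A vertex may receive different labels in different facets. We say that $\lambda$ is \term{consistent} on a ring if each rim vertex receives the same label in the two facets of the ring that contain it. No condition is imposed on the vertices of the axis.

\begin{definition}\label{def:flat}
A \term{flat extension of $\lambda$ to level $i$} is a family of maps $\phi_T \colon V_i \to \Omega$, indexed by $T \in \{T_1, \dots, T_i\}$, such that
\begin{enumerate}
\item[(F1)] $\phi_T$ agrees with $\lambda_T$ on $T$, and
\item[(F2)] $\phi_S$ agrees with $\phi_T$ on $V_i \setminus (S \cap T)$ whenever $S$ and $T$ are adjacent.
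\end{enumerate}
\end{definition}

Every labeling has a flat extension to level $1$, namely $\phi_{T_1} = \lambda_{T_1}$. We will repeatedly use the following consequence of (F2), valid for all $b \in V_i$:
\begin{equation}\label{eqn:walk}
\begin{gathered}
\text{if a walk from $S$ to $T$ within $\{T_1, \dots, T_i\}$ crosses no ridge containing $b$,}\\
\text{then $\phi_S(b) = \phi_T(b)$.}
\end{gathered}
\end{equation}

\begin{example}
Let $T_1 = \{1,2,3\}$ and $T_2 = \{2,3,4\}$. Suppose that $\lambda_{T_1}$ sends $(1,2,3)$ to $(p,q,r)$ and that $\lambda_{T_2}$ sends $(2,3,4)$ to $(r,q,s)$. In the flat extension to level $2$, the maps $\phi_{T_1}$ and $\phi_{T_2}$ send $(1,2,3,4)$ to $(p,q,r,s)$ and $(p,r,q,s)$, respectively. Thus labels can move inside the ridge being crossed, but a label stays on a vertex once that vertex has been left behind.
\end{example}

The first lemma says that consistency is enough to reach the next level.

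\begin{lemma}\label{lem:extend}
Let $2 \le i \le n$. Suppose that $\lambda$ has a flat extension $\phi$ to level $i-1$ and is consistent on every ring whose last facet is $T_i$. Then $\lambda$ has a flat extension to level $i$ in which the maps $\phi_{T_1}, \dots, \phi_{T_{i-1}}$ keep their values on $V_{i-1}$. If $R_i = \{v\}$, all these maps send $v$ to $\lambda_{T_i}(v)$.
\end{lemma}
\begin{proof}
Write $T = T_i$. Suppose first that $R_i = \{v\}$. By (W2), $V_i$ is the disjoint union of $V_{i-1}$ and $\{v\}$. Extend every earlier map by $v \mapsto \lambda_T(v)$. Let $\phi_T$ equal $\lambda_T$ on $T$ and $\phi_{T^v}$ on $V_i \setminus T$. Since $T^v$ is the only earlier neighbor of $T$, conditions (F1) and (F2) hold.

Now suppose that $|R_i| \ge 2$, so that $V_i = V_{i-1}$. Let $uv$ be an edge of $K_i$, and use the notation (\ref{eqn:ring}) for the ring at $(T;u,v)$. The facets $F_0, \dots, F_m$ come before $T$. By (F2), the maps $\phi_{F_{j-1}}$ and $\phi_{F_j}$ agree outside $e \cup \{x_j\}$. By (F1) and consistency, they also agree at $x_j$. Applying this for $j = 1, \dots, m$ gives
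\begin{equation}\label{eqn:agree}
\phi_{T^v} = \phi_{T^u} \quad \text{on } V_i \setminus e.
\end{equation}
Since $K_i$ is connected, the maps $\phi_{T^v}$ with $v \in R_i$ all have the same restriction to $V_i \setminus T$. Let $\phi_T$ equal this restriction on $V_i \setminus T$ and $\lambda_T$ on $T$.

To verify (F2), it remains to show that $\phi_{T^v}(v) = \lambda_T(v)$ for each $v \in R_i$. Choose a neighbor $u$ of $v$ in $K_i$. The vertex $v$ is a rim vertex of the ring at $(T;u,v)$, and it lies in $T^u$ and $T$. Hence (\ref{eqn:agree}), (F1), and consistency give
\[
\phi_{T^v}(v) = \phi_{T^u}(v) = \lambda_{T^u}(v) = \lambda_T(v). \qedhere
\]
\end{proof}

The second lemma goes in the other direction. For the labelings defined by (\ref{eqn:lambda}), it shows that an injective flat extension forces consistency on the rings that close next. The reason is that a label which leaves the axis can never return to it.

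\begin{lemma}\label{lem:injective}
Let $2 \le i \le n$. Suppose that every $\lambda_T$ is injective and that $\lambda_S(S \cap T) = \lambda_T(S \cap T)$ for all adjacent $S$ and $T$. If $\lambda$ has a flat extension $\phi$ to level $i-1$ consisting of injective maps, then $\lambda$ is consistent on every ring whose last facet is $T_i$.
\end{lemma}
\begin{proof}
Write $T = T_i$, use the notation (\ref{eqn:ring}) for such a ring, and put $\phi_j = \phi_{F_j}$ and $\alpha = \lambda_T(e)$. The hypotheses and (F1) give
\begin{align}
\phi_0(e \cup \{x_0\}) &= \alpha \sqcup \{\lambda_T(x_0)\}, \label{eqn:first}\\
\phi_m(e \cup \{x_{m+1}\}) &= \alpha \sqcup \{\lambda_T(x_{m+1})\}, \label{eqn:last}\\
\phi_j(e \cup \{x_j\}) &= \phi_{j-1}(e \cup \{x_j\}) \quad \text{for } 1 \le j \le m. \label{eqn:middle}
\end{align}
The walk $F_0, \dots, F_m$ crosses no ridge containing $x_0$, so $\phi_0(x_0) = \phi_m(x_0)$ by (\ref{eqn:walk}). Since $\phi_m$ is injective and $x_0 \notin e \cup \{x_{m+1}\}$, equation (\ref{eqn:last}) shows that this label is not in $\alpha$. Now (\ref{eqn:first}) and the injectivity of $\phi_0$ yield
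\[
\phi_0(x_0) = \lambda_T(x_0) \qquad \text{and} \qquad \phi_0(e) = \alpha.
\]
By symmetry, $\phi_m(x_{m+1}) = \lambda_T(x_{m+1})$ and $\phi_m(e) = \alpha$. This proves consistency at $x_0$ and at $x_{m+1}$.

Let $1 \le j \le m$, and assume inductively that $\phi_{j-1}(e) = \alpha$. The walk $F_j, \dots, F_m$ crosses no ridge containing $x_j$. Therefore $\phi_j(x_j) = \phi_m(x_j)$, and this label is not in $\phi_m(e) = \alpha$. By (\ref{eqn:middle}), it belongs to $\alpha \cup \{\phi_{j-1}(x_j)\}$. Hence $\phi_j(x_j) = \phi_{j-1}(x_j)$, which is consistency at $x_j$. Using (\ref{eqn:middle}) and injectivity once more, we get $\phi_j(e) = \alpha$, and the induction continues.
\end{proof}

\section{A linear program}\label{sec:lp}

Throughout this section, $G$ is the facet-ridge graph of a shellable simplicial sphere $\Delta$ with $n$ facets. We use a linear program, in the spirit of \cite{Friedman}, to confine each ring to a part of $G$. We do not need its optimal solution to be unique or integral.

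An \term{arc} is an ordered pair of adjacent nodes of $G$. A \term{turn} is a triple $(S,T,\widetilde S)$ in which $S$ and $\widetilde S$ are distinct neighbors of $T$, and $T$ is its \term{middle}. There are $nd(d-1) < n^3$ turns. Let $L$ be the directed graph on the set of arcs that has an edge from $(S,T)$ to $(T,\widetilde S)$ for each turn $(S,T,\widetilde S)$. We identify the edges of $L$ with the turns. A \term{circulation} is a nonnegative function on the turns for which inflow equals outflow at every arc. Every circulation is a nonnegative combination of indicator functions of directed cycles of $L$.

A ring, traversed in either direction, is a directed cycle of $L$, which we call an \term{oriented ring}. Each turn $\theta$ lies on exactly one oriented ring $C_\theta$. Given a shelling of $\Delta$, we call a turn a \term{peak} if its middle comes after its other two nodes.

\begin{proposition}\label{prop:lp}
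Given $G$, one can compute in polynomial time a set of nodes $N_\theta$ for each turn $\theta$ such that the following hold.
\begin{enumerate}
\item The set $N_\theta$ contains all nodes of the ring through $\theta$.
\item For every shelling $T_1, \dots, T_n$ of $\Delta$, if $\theta$ is a peak with middle $T_i$, then $N_\theta \subseteq \{T_1, \dots, T_i\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the following linear program, with a variable $y_\theta(\eta)$ for each ordered pair of turns:
\[
\begin{array}{ll}
\text{maximize} & \sum_\theta y_\theta(\theta)\\[2pt]
\text{subject to} & y_\theta \text{ is a circulation for every turn } \theta,\\[2pt]
& \sum_\theta y_\theta(\eta) \le 1 \text{ for every turn } \eta.
\end{array}
\]
It depends only on $G$. Let $N_\theta$ be the set of middles of those turns $\eta$ for which $y_\theta(\eta) > 0$ in some optimal solution. To compute these sets, first find the optimal value, and then maximize each variable over the optimal solutions. This amounts to polynomially many linear programs of polynomial size, each of which can be solved in polynomial time \cite{Schrijver}.

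Let $p$ be the number of oriented rings, and fix a shelling. By Proposition \ref{prop:shelling}, the middle of a peak is the last facet of its ring. Thus every oriented ring has exactly one peak, and there are $p$ peaks in total. A directed cycle of $L$ traces a closed walk in $G$, and each visit of this walk to its latest facet is the middle of a peak. So every directed cycle contains at least one peak, and it contains $\theta$ at most once. For a feasible solution, decomposing $y_\theta$ into directed cycles therefore gives
\begin{equation}\label{eqn:peaks}
y_\theta(\theta) \le \sum_{\eta \text{ a peak}} y_\theta(\eta).
\end{equation}
Summing over $\theta$ shows that the objective is at most $p$.

Now take $y_\theta$ to be $1/|C_\theta|$ on the turns of $C_\theta$ and $0$ elsewhere, where $|C_\theta|$ is the length of $C_\theta$. Since the oriented rings partition the turns, this solution is feasible and has value $p$. It is therefore optimal, which proves part 1.

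It also follows that every optimal solution satisfies (\ref{eqn:peaks}) with equality for all $\theta$. If $\theta$ is a peak with middle $T_i$, this means that $y_\theta$ vanishes on all other peaks. A turn $\eta$ with $y_\theta(\eta) > 0$ lies on a directed cycle in the support of $y_\theta$. The only peak of that cycle is $\theta$, so its latest facet is $T_i$. This proves part 2.
\end{proof}

\section{Main Results}\label{sec:main}

Both theorems are proved by running through an ordering of the facets and applying Lemma \ref{lem:extend} at each step. They use different labelings. The main steps are as follows.

\begin{itemize}[label={--}]
\item For Theorem \ref{thm:main}, the labels are the vertices of $\Gamma$. Proposition \ref{prop:count} keeps the flat extension injective, so Lemmas \ref{lem:injective} and \ref{lem:extend} can be applied alternately up to level $n$.
\item At level $n$ all the maps $\phi_T$ coincide, and the common map is the required isomorphism.
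\item For Theorem \ref{thm:poly}, the labels are classes of arcs under an equivalence relation defined by the rings found so far.
\item The flat extension of this labeling, together with Proposition \ref{prop:lp}, allows us to recognize the rings that close at the next facet; see Lemma \ref{lem:rings}. Once all rings are known, the classes are the vertices of $\Delta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality is part of Proposition \ref{prop:count}. Assume that $f_0(\Gamma) = f_0(\Delta)$. Fix a weak shelling $T_1, \dots, T_n$ of $\Delta$ and an isomorphism $T \mapsto T'$ of the facet-ridge graphs, and let $\lambda$ be the labeling (\ref{eqn:lambda}).

We show by induction on $i$ that $\lambda$ has a flat extension to level $i$ consisting of injective maps $V_i \to V_i'$. This is clear for $i = 1$. Suppose that it holds for $i-1$. By (\ref{eqn:ridge}) and Lemma \ref{lem:injective}, $\lambda$ is consistent on all rings whose last facet is $T_i$. Lemma \ref{lem:extend} then provides a flat extension to level $i$. If $|R_i| \ge 2$, the earlier maps are unchanged. If $R_i = \{v\}$, they acquire the value $\lambda_{T_i}(v)$ at $v$, and this value lies in $V_i' \setminus V_{i-1}'$ by Proposition \ref{prop:count}. In both cases they are injective maps to $V_i'$. Let $S$ be an earlier neighbor of $T_i$. The maps $\phi_{T_i}$ and $\phi_S$ agree outside $S \cap T_i$, and both send this ridge bijectively onto $S' \cap T_i'$. Hence $\phi_{T_i}$ is injective and has the same image as $\phi_S$. This completes the induction.

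Now consider the flat extension to level $n$, and let $T$ and $S = T^v$ be adjacent facets. By (F2), $\phi_S$ and $\phi_T$ agree outside $S \cap T$. Let $u \in S \cap T$, and use the notation (\ref{eqn:ring}) for the ring at $(T;u,v)$. The walk $S = F_0, F_1, \dots, F_m, T$ crosses the ridges $e \cup \{x_j\}$ with $1 \le j \le m+1$, none of which contains $u = x_0$. By (\ref{eqn:walk}), $\phi_S(u) = \phi_T(u)$. Thus $\phi_S = \phi_T$.

Since the facet-ridge graph is connected, all the maps $\phi_T$ equal one injective map $g$ from the vertices of $\Delta$ to the vertices of $\Gamma$. By (F1), $g(T) = T'$ for every facet $T$. Therefore $g$ is a simplicial isomorphism that induces the given isomorphism of graphs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{thm:main}, it suffices to show that $f_0(\Gamma) \ge f_0(\Delta)$. In case 1, this is the inequality of Theorem \ref{thm:main} with the two spheres interchanged.

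For case 2, let $c(k)$ be the number of facets of the cyclic $d$-polytope with $k$ vertices, which is strictly increasing for $k \ge d+1$. Recall that $\Delta$ is neighborly if any $\lfloor d/2 \rfloor$ of its vertices form a face. By the Dehn--Sommerville relations, it then has $c(f_0(\Delta))$ facets. By the Upper Bound Theorem for simplicial spheres \cite{Stanley}, $\Gamma$ has at most $c(f_0(\Gamma))$ facets. The two spheres have equally many facets, so $f_0(\Gamma) \ge f_0(\Delta)$.
\end{proof}

For the rest of the section, $G$ is the facet-ridge graph of a shellable simplicial sphere $\Delta$ with $n$ facets, and the sets $N_\theta$ are those of Proposition \ref{prop:lp}. The algorithm maintains a set $\cC$ of cycles of $G$. Let $\sim$ be the equivalence relation on arcs generated by
\[
(S_0,S_1) \sim (S_3,S_2) \quad \text{whenever $S_0, S_1, S_2, S_3$ are consecutive nodes of a cycle in $\cC$,}
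\]
where $S_3 = S_0$ if the cycle is a triangle. This relation can be computed from $G$ and $\cC$.

For the analysis, define the \term{new vertex} of an arc $(S,T)$ to be the element of $T \setminus S$. Define a labeling of $\Delta$ by
\begin{equation}\label{eqn:classes}
\lambda_T(v) = \text{the $\sim$-class of the arc } (T^v,T).
\end{equation}
Suppose that $\cC$ consists of rings. If $S_0, S_1, S_2, S_3$ are consecutive on one of them, and $x$ is the rim vertex shared by $S_1$ and $S_2$, then $S_0 = S_1^x$ and $S_3 = S_2^x$. Consequently, equivalent arcs have the same new vertex, and $\lambda$ is consistent on every ring in $\cC$.

We now describe the \term{test} at a turn $\theta = (S,T,\widetilde S)$. Let $H_\theta$ be the subgraph of $G$ induced by $N_\theta \setminus \{T\}$. An arc $(F,\widetilde F)$ of $H_\theta$ is \term{admissible} if $H_\theta$ contains a walk from $\widetilde F$ to $\widetilde S$, possibly of length zero, that traverses no arc equivalent to $(\widetilde F,F)$. Let $P_\theta$ be the set of nodes that can be reached from $S$ along admissible arcs. If $P_\theta$ induces a path in $G$ with ends $S$ and $\widetilde S$, the test returns the cycle formed by this path and $T$. Otherwise it returns nothing. The test consists of polynomially many graph searches.

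\begin{lemma}\label{lem:rings}
Start with $\cC = \emptyset$, and repeat the following round $n$ times: run the test at every turn, add all returned cycles to $\cC$, and update $\sim$. At the end, $\cC$ is the set of all rings of $\Delta$.
\end{lemma}

We prove two claims. The first says that the test never returns a wrong cycle, and the second says that each round makes progress. In both, we write the ring through $\theta = (S,T,\widetilde S)$ as in (\ref{eqn:ring}), with $F_0 = S$ and $F_m = \widetilde S$.

\begin{claim}\label{clm:sound}
Suppose that $\cC$ consists of rings. Then $\{F_0, \dots, F_m\} \subseteq P_\theta$, and a cycle returned by the test at $\theta$ is the ring through $\theta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:sound}]
By Proposition \ref{prop:lp}, the path $F_0, \dots, F_m$ lies in $H_\theta$. Let $1 \le j \le m$. The new vertex of $(F_j,F_{j-1})$ is $x_{j-1}$, whereas the arcs of the walk $F_j, \dots, F_m$ have new vertices $x_{j+2}, \dots, x_{m+1}$. So none of these arcs is equivalent to $(F_j,F_{j-1})$, and $(F_{j-1},F_j)$ is admissible. This proves the inclusion. If $P_\theta$ induces a path with ends $F_0$ and $F_m$, then that path contains the path $F_0, \dots, F_m$ and hence equals it.
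\end{proof}

\begin{claim}\label{clm:progress}
Let $T_1, \dots, T_n$ be a shelling of $\Delta$, and let $2 \le i \le n$. Suppose that $\cC$ consists of rings and contains every ring whose last facet comes before $T_i$. If $\theta$ is a peak with middle $T_i$, then the test at $\theta$ returns the ring through $\theta$.
\end{claim}
\begin{proof}[Proof of Claim \ref{clm:progress}]
By Proposition \ref{prop:shelling} and repeated use of Lemma \ref{lem:extend}, the labeling (\ref{eqn:classes}) has a flat extension to level $i-1$. By Proposition \ref{prop:lp}, all nodes of $H_\theta$ are among $T_1, \dots, T_{i-1}$.

Let $(F,\widetilde F)$ be an arc of $H_\theta$ such that $F \in \{F_0, \dots, F_m\}$ and $\widetilde F \notin \{F_0, \dots, F_m\}$. We show that it is not admissible. Since $\widetilde F \ne T_i$, the facet $\widetilde F$ is not on the ring, so it does not contain the axis $e$. Hence $\widetilde F = F^b$ for some $b \in e$. Consider any walk in $H_\theta$ from $\widetilde F$ to $\widetilde S$. Since $b \notin \widetilde F$ and $b \in \widetilde S$, it has a first node $E$ containing $b$, and it enters $E$ from $E^b$. The walk $F, \widetilde F, \dots, E^b, E$ crosses no ridge containing $b$. By (\ref{eqn:walk}) and (F1), we get $\lambda_F(b) = \lambda_E(b)$, that is,
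\[
(\widetilde F,F) \sim (E^b,E).
\]
So every walk from $\widetilde F$ to $\widetilde S$ in $H_\theta$ traverses an arc equivalent to $(\widetilde F,F)$, as required.

Together with Claim \ref{clm:sound}, this shows that $P_\theta = \{F_0, \dots, F_m\}$. Since rings are induced cycles, $P_\theta$ induces a path with ends $S$ and $\widetilde S$, and the test returns the ring.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rings}]
By Claim \ref{clm:sound}, $\cC$ consists of rings at all times. Fix a shelling $T_1, \dots, T_n$, which is used only in this proof. No ring has last facet $T_1$, and a ring with last facet $T_i$ passes through a peak with middle $T_i$. By Claim \ref{clm:progress} and induction on $i$, after $i$ rounds $\cC$ contains every ring whose last facet is among $T_1, \dots, T_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Compute the sets $N_\theta$ by Proposition \ref{prop:lp}, and then all rings by Lemma \ref{lem:rings}. For each node $T$ of $G$, output the set of $\sim$-classes of the $d$ arcs ending at $T$. All of this takes time polynomial in $n$.

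To prove correctness, it suffices to show that two arcs are equivalent if and only if they have the same new vertex. We have already seen that equivalent arcs do. The arcs with new vertex $b$ are the arcs $(T^b,T)$ with $b \in T$. If $S$ and $T$ are adjacent facets containing $b$, then $b$ is a rim vertex of the ring through $S$ and $T$ with axis $(S \cap T) \setminus \{b\}$. This ring is in $\cC$, so $(S^b,S) \sim (T^b,T)$. Since the facets containing $b$ induce a connected subgraph of $G$, all arcs with new vertex $b$ are equivalent. Thus the classes correspond bijectively to the vertices of $\Delta$, and the set output for $T$ corresponds to the facet $T$.
\end{proof}

\begin{remark*}
Our results stop short of Problem \ref{prob:main}. By Theorem \ref{thm:main}, a counterexample must consist of two spheres $\Delta$ and $\Gamma$ with $f_0(\Gamma) \le f_0(\Delta)$ in which $\Gamma$ is not weakly shellable. We cannot exclude such a pair even when $\Delta$ is shellable: if $\Gamma$ has fewer vertices, the maps $\phi_T$ cannot all be injective at level $n$, and Lemma \ref{lem:injective} ceases to apply. The spheres of Corollary \ref{cor:links} that go beyond shellability have dimension at least four, and we do not know whether every weakly shellable $3$-sphere is shellable. Nor do we settle the problem for constructible spheres, which by recent work of Benedetti and Menara \cite{BenedettiMenara} form a strictly larger class than shellable spheres. Finally, Proposition \ref{prop:lp} uses that all closing graphs are complete, so the question of polynomial time reconstruction for weakly shellable spheres is also left open.
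\end{remark*}

\begin{thebibliography}{99}

\bibitem{BenedettiMenara}
B.~Benedetti and G.~Menara, Constructible unshellable spheres, arXiv:2611.39748, 2026.

\bibitem{Bjorner}
A.~Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Vol.~2, Elsevier, 1995, 1819--1872.

\bibitem{BM}
R.~Blind and P.~Mani-Levitska, Puzzles and polytope isomorphisms, \emph{Aequationes Math.} 34 (1987), 287--297.

\bibitem{CD}
C.~Ceballos and J.~Doolittle, Subword complexes and Kalai's conjecture on reconstruction of spheres, arXiv:2206.15461, 2022.

\bibitem{Friedman}
E.~J. Friedman, Finding a simple polytope from its graph in polynomial time, \emph{Discrete Comput. Geom.} 41 (2009), 249--256.

\bibitem{HZ}
M.~Hachimori and G.~M. Ziegler, Decompositions of simplicial balls and spheres with knots consisting of few edges, \emph{Math. Z.} 235 (2000), 159--171.

\bibitem{Hinman}
J.~Hinman, Reconstructing polytopes and pseudomanifolds, arXiv:2505.13789, 2025.

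\bibitem{JKK}
M.~Joswig, V.~Kaibel, and F.~K\"orner, On the $k$-systems of a simple polytope, \emph{Israel J. Math.} 129 (2002), 109--117.

\bibitem{Kalai88}
G.~Kalai, A simple way to tell a simple polytope from its graph, \emph{J. Combin. Theory Ser. A} 49 (1988), 381--383.

\bibitem{Kalai09}
G.~Kalai, Telling a simple polytope from its graph, blog post, \emph{Combinatorics and more}, 2009.

\bibitem{Pachner90}
U.~Pachner, Shellings of simplicial balls and p.l.\ manifolds with boundary, \emph{Discrete Math.} 81 (1990), 37--47.

\bibitem{Pachner91}
U.~Pachner, P.L.\ homeomorphic manifolds are equivalent by elementary shellings, \emph{European J. Combin.} 12 (1991), 129--145.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Stanley}
R.~P. Stanley, The upper bound conjecture and Cohen--Macaulay rings, \emph{Stud. Appl. Math.} 54 (1975), 135--142.

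\bibitem{Yang}
Y.~Yang, Reconstructing a shellable sphere from its facet-ridge graph, arXiv:2401.04220, 2024.

\bibitem{Ziegler}
G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
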